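\documentclass[conference,onecolumn]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}
\title{A Tight Continuity Bound for the Capacities of a Quantum Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two quantum channels at diamond distance $\epsilon$ have quantum, private and classical capacities that differ by at most $\epsilon\log(d^2-1)+h(\epsilon)$, where $d$ is the smaller of the input and output dimensions. For the quantum capacity, this is the exact modulus of continuity in every dimension once $\epsilon$ is small. For the private capacity, it more than halves the previous bound and is optimal up to $o(\epsilon)$. We also determine the exact modulus of continuity of the Holevo capacity.
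\end{abstract}

\section{Introduction}

The exact moduli of continuity of the von Neumann entropy \cite{A07} and of the quantum conditional entropy \cite{BLT,ABD,BCKLZ} are now known. Channel capacities are harder, because their formulas involve unboundedly many channel uses. Leung and Smith \cite{LS09} proved that they are continuous, with bounds depending on the diamond distance $\epsilon$ and the output dimension $d_B$. Using the method of \cite{AF04,W16}, Shirokov \cite{S17} lowered these bounds to $2\epsilon\log d_B+g(\epsilon)$ for the quantum and classical capacities, and to $\epsilon\log d_B+g(\epsilon)$ for the Holevo capacity. Here $h$ is the binary entropy and $g(\epsilon)=(1+\epsilon)h(\frac{\epsilon}{1+\epsilon})>h(\epsilon)$. Applied twice, his estimate gives $4\epsilon\log d_B+2g(\epsilon)$ for the private capacity.

In terms of the input dimension, the known bounds on the regularized capacities are linear in the Bures distance \cite{S19}, which can be of order $\sqrt\epsilon$. For the Holevo capacity, a bound of this kind in terms of $\epsilon$ is given in \cite{S23}. As far as we know, an exact modulus has been found only for the entanglement-assisted capacity, in terms of the input dimension \cite{BCKLZ}. In this note, we give one argument that sharpens the bounds for all of these capacities, in terms of either dimension.

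All systems are finite dimensional, and logarithms are to base 2. Write $H$ for the von Neumann entropy, $D$ for the relative entropy, $H(U|B)=H(UB)-H(B)$ and $I(U;B)=H(U)-H(U|B)$. Let $\Phi$ be a channel from $A$ to $B$ with environment $E$. By the coding theorems (see \cite{Wilde}), its quantum, private, classical and entanglement-assisted classical capacities are
\begin{align}
Q(\Phi)&=\lim_{n\to\infty}\tfrac1n\sup\,[-H(U|B^n)], \label{eq:Q}\\
P(\Phi)&=\lim_{n\to\infty}\tfrac1n\sup\,[I(X;B^n)-I(X;E^n)], \label{eq:P}\\
C(\Phi)&=\lim_{n\to\infty}\tfrac1n\sup I(X;B^n), \label{eq:C}\\
C_E(\Phi)&=\sup I(U;B). \label{eq:CE}
\end{align}
The suprema run over pure states of the input and a reference $U$, or over finite ensembles of inputs with classical label $X$. The Holevo capacity $\chi(\Phi)$ is the $n=1$ term of \eqref{eq:C}. The diamond distance is
\begin{align}
\tfrac12\|\Phi-\Psi\|_\diamond=\max_{\rho_{UA}}\tfrac12\big\|\big(\id\otimes(\Phi-\Psi)\big)(\rho_{UA})\big\|_1 .
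\end{align}

The limits \eqref{eq:Q}--\eqref{eq:C} can be evaluated only for special channels. Comparison with a nearby tractable channel is therefore one of the few general ways to bound a capacity \cite{SSWR,LLS}, and any slack in the continuity bound passes directly into the estimate. \\

\noindent\textit{Main Result:}
Let $\Phi$ and $\Psi$ be channels from $A$ to $B$ with $\frac12\|\Phi-\Psi\|_\diamond\le\epsilon$, and let $d=\min\{d_A,d_B\}\ge2$. If $\epsilon\in(0,1-\frac1{d^2}]$, then for each $F\in\{Q,P,C,C_E\}$,
\begin{align}\label{eq:main}
|F(\Phi)-F(\Psi)|\le\epsilon\log(d^2-1)+h(\epsilon).
\end{align}
If $\epsilon\in(0,1-\frac1d]$, then
\begin{align}\label{eq:chi}
|\chi(\Phi)-\chi(\Psi)|\le\epsilon\log(d-1)+h(\epsilon).
\end{align}
For every $d$, the bounds are tight in the following sense.
\begin{itemize}
\item For $\chi$ and $C_E$, equality is attained at every $\epsilon$ in the stated range.
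\item For $Q$, equality is attained whenever the right side of \eqref{eq:main} is at most $\frac1{12d^2}$. For $d=2$, it is attained at every $\epsilon\le0.0444$.
\item For $P$, the bound is attained up to $O(\epsilon^{3/2}\log\frac1\epsilon)$ as $\epsilon\to0$.
\item For both $Q$ and $P$, it is attained to within one bit at every $\epsilon\le\frac12$.
\end{itemize}
We do not know whether \eqref{eq:main} is tight for $C$. The case $F=C_E$, $d=d_A$ is due to \cite{BCKLZ}. The saturation statements for $Q$ and $P$ use the low-noise capacity theorems of \cite{BLL,LLS}. The upper bounds do not use them.

The sharp bound for conditional entropy does not give \eqref{eq:main}. It depends on the dimension of the conditioned system, which grows with $n$, whereas the channels act on the conditioning system. Our way around this is to regard a conditional entropy as the logarithmic loss of a test, the quantum analogue of a guess at the posterior distribution. Tests form a convex set that is closed under processing of the conditioning system. We take a good test for $\Phi$, average it slightly over each channel output, and show that the result is a good test for $\Psi$.

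Averaging over symmetries of the conditioning system was used by Alhejji and Smith \cite{AS20} in the tight classical bound for conditional entropy. The averaging weight below is the one in the comparison state of Berta et al.\ \cite{BCKLZ}. Those works average states, while we average tests. Replacing one channel use at a time is the device of \cite{LS09}.

\section{Proof}

We suppress identity operators and identity maps. We use that the logarithm is operator monotone and operator concave. We also use Jensen's inequality $\Lambda^*(\log\pi)\le\log\Lambda^*(\pi)$, valid for the adjoint of any channel $\Lambda$ and any $\pi>0$ \cite{Choi}.

Fix $K>1$ and $\epsilon\in(0,1-\frac1K]$, and put
\begin{align}
\kappa=\epsilon\log(K-1)+h(\epsilon).
\end{align}
For a state $\xi$ of $B$, let $\cR_\xi(\cdot)=\tr(\cdot)\,\xi$. Say that a channel $\Lambda$ is \emph{$K$-bounded} by $\xi$ if $K\cR_\xi-\Lambda$ is completely positive. Call the pair $(\Phi,\Psi)$ \emph{$K$-admissible} if there are channels $\Theta_\pm$ with
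\begin{align}\label{eq:split}
\Phi-\Psi=\epsilon(\Theta_+-\Theta_-),
\end{align}
such that $\Phi$ and $\Theta_+$ are $K$-bounded, possibly by different states.

Every pair with $\frac12\|\Phi-\Psi\|_\diamond\le\epsilon$ is $d^2$-admissible. Indeed, the dual semidefinite program for the diamond distance \cite{Wat09} provides a completely positive map $\cZ$ such that $\cZ-(\Phi-\Psi)$ is completely positive and $\cZ^*(I)\le\epsilon I$. Take any state $\zeta$ of $B$ and set
\begin{align*}
\epsilon\,\Theta_+(\cdot)=\cZ(\cdot)+\tr\big[(\epsilon I-\cZ^*(I))\,\cdot\,\big]\zeta,\qquad
\Theta_-=\Theta_+-\tfrac1\epsilon(\Phi-\Psi).
\end{align*}
Both maps are channels, and \eqref{eq:split} holds. Next, every $M_{ST}\ge0$ satisfies $M_{ST}\le d_S\,I_S\otimes M_T$. Apply this in both orders to the Choi state $J$ of any channel $\Lambda$ from $A$ to $B$:
\begin{align*}
J\le d_A^2\,\frac{I}{d_A}\otimes\Lambda\Big(\frac I{d_A}\Big),\qquad
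J\le d_B^2\,\frac I{d_A}\otimes\frac I{d_B}.
\end{align*}
Hence every such channel is $d^2$-bounded.

For a state $\rho$ of four systems $U,V,W,Y$, define
\begin{align}
\Gamma(\rho)=H(U|Y)+H(W|UVY).
\end{align}
The second term is needed only for the private capacity. We shall prove the following statement: if $(\Phi,\Psi)$ is $K$-admissible, then for every $n$ and every state $\alpha$ of $UVWA^n$,
\begin{align}\label{eq:core}
\Gamma\big(\Psi^{\otimes n}(\alpha)\big)\le\Gamma\big(\Phi^{\otimes n}(\alpha)\big)+n\kappa,
\end{align}
where $Y=B^n$. The first three steps below establish \eqref{eq:core} and deduce the bounds. The fourth treats tightness.

\subsection{Testing}

A \emph{test} is an operator $\pi>0$ on $UVWY$ for which there is an operator $\pi'>0$ on $UY$ with
\begin{align}\label{eq:test}
\tr_W\pi\le\pi'\otimes I_V,\qquad \tr_U\pi'\le I_Y .
\end{align}
Tests have three properties.

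First, if $\cM$ is a channel from a tensor factor of $Y$ to itself, then $\cM^*(\pi)$ is again a test, with $\cM^*(\pi')$ in place of $\pi'$. This is because $\cM^*$ is unital, completely positive, and commutes with the partial traces in \eqref{eq:test}.

Second, every test and every state satisfy
\begin{align}\label{eq:lower}
\Gamma(\rho)\le-\tr\rho\log\pi .
\end{align}
To see this, expand the data processing inequality $D(\rho\|\pi)\ge D(\rho_{UVY}\|\tr_W\pi)$ and use \eqref{eq:test}:
\begin{align*}
-\tr\rho\log\pi\ge H(W|UVY)-\tr\rho\log\tr_W\pi\ge H(W|UVY)-\tr\rho\log\pi'.
\end{align*}
The same argument for the partial trace over $U$ gives $-\tr\rho\log\pi'\ge H(U|Y)$.

Third, \eqref{eq:lower} is tight on many copies. For every $N$ there is a test $\pi$ on $U^NV^NW^NY^N$ such that, for all $\rho$,
\begin{align}\label{eq:upper}
-\tr\rho^{\otimes N}\log\pi\le N\Gamma(\rho)+4\log\nu,\qquad \nu=(N+1)^{k^2},
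\end{align}
where $k$ is the dimension of $UVWY$. This is a conditional form of the regularization of measured relative entropy \cite{HP91,BFT17}. We derive it from the universal permutation-invariant states of \cite{H09,CKR09}.

For a subsystem $S$ of $UVWY$, let $\omega_S$ be the marginal on $S^N$ of the normalized projector onto the symmetric subspace of $(SS')^N$, where $S'$ is a copy of $S$. This state is permutation invariant and is a linear combination of permutation operators. The symmetric subspace has dimension at most $\nu$, and every permutation-invariant state $\tau$ of $S^N$ has a purification in it. Therefore
\begin{align}\label{eq:univ}
\tau\le\nu\,\omega_S .
\end{align}
In particular $\omega_S>0$ and $0\le D(\rho_S^{\otimes N}\|\omega_S)\le\log\nu$, that is,
\begin{align}\label{eq:univ2}
NH(S)\le-\tr\rho_S^{\otimes N}\log\omega_S\le NH(S)+\log\nu .
\end{align}
If $S_1$ is a subsystem of $S_2$, then $\omega_{S_1}$ commutes with the permutation operators on $S_2^N$, and hence with $\omega_{S_2}$. The systems $Y$, $UY$, $UVY$, $UVWY$ are nested, so their four states commute. We may thus define
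\begin{align*}
\pi'=\nu^{-1}\omega_Y^{-1/2}\,\omega_{UY}\,\omega_Y^{-1/2},\qquad
L=\big(\pi'\,\omega_{UVY}^{-1}\big)^{1/2},\qquad
\pi=\nu^{-1}L\,\omega_{UVWY}\,L .
\end{align*}
The marginals $\tr_{U^N}\omega_{UY}$ and $\tr_{W^N}\omega_{UVWY}$ are permutation-invariant states. By \eqref{eq:univ}, $\tr_{U^N}\pi'\le I$ and $\tr_{W^N}\pi\le L\,\omega_{UVY}L=\pi'$. So $\pi$ is a test. By commutativity,
\begin{align*}
\log\pi=\log\omega_{UVWY}-\log\omega_{UVY}+\log\omega_{UY}-\log\omega_Y-2\log\nu,
\end{align*}
and \eqref{eq:upper} follows from \eqref{eq:univ2}.

\subsection{Averaging}

Let $(\Phi,\Psi)$ be $K$-admissible. We construct a channel $\cM$ from $B$ to itself such that, for every system $Z$ and every $\pi>0$ on $BZ$,
\begin{align}\label{eq:key}
\Psi^*\big(\log\cM^*(\pi)\big)\ge\Phi^*(\log\pi)-\kappa I .
\end{align}
Let $\Phi$ be $K$-bounded by $\xi_0$ and $\Theta_+$ by $\xi_1$. Put
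\begin{align*}
\lambda=\frac{\epsilon K}{K-1},\qquad
w=\frac{\epsilon}{(K-1)(1-\epsilon)},\qquad
s=\frac{w}{w+\epsilon(1-w)} .
\end{align*}
All three numbers lie in $(0,1]$, since $\epsilon\le1-\frac1K$. Define
\begin{align}
\xi=s\,\xi_0+(1-s)\,\xi_1,\qquad \cM=(1-\lambda)\,\id+\lambda\cR_\xi .
\end{align}
When $K=d_B^2$ we can take $\xi_0=\xi_1=I/d_B$. Then $\cM$ is an average of Weyl unitaries on $B$, each of which leaves $\Gamma$ invariant.

Given $\pi$, let $T=K\tr_B[(\xi\otimes I)\pi]$. This is a positive definite operator on $Z$ alone, so $T$ and $\log T$ are fixed by the adjoints of all our channels. Since $(1-\epsilon)(1-w)=1-\lambda$ and $(1-\epsilon)wK=\lambda$, we have
\begin{align}\label{eq:tilde}
\cM^*(\pi)=(1-\epsilon)\,\tilde\pi,\qquad \tilde\pi=(1-w)\pi+wT .
\end{align}
By \eqref{eq:split}, $\Psi^*=\Phi^*-\epsilon\Theta_+^*+\epsilon\Theta_-^*$. We estimate the three terms on $\log\tilde\pi$ separately.

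Operator concavity gives
\begin{align}\label{eq:one}
\Phi^*(\log\tilde\pi)\ge(1-w)\,\Phi^*(\log\pi)+w\log T .
\end{align}
Since $\tilde\pi\ge wT$, operator monotonicity gives
\begin{align}\label{eq:two}
\Theta_-^*(\log\tilde\pi)\ge\log T+\log w .
\end{align}
For the remaining term, $K$-boundedness and the definition of $\xi$ give $s\,\Phi^*(\pi)+(1-s)\,\Theta_+^*(\pi)\le T$. By the choice of $s$,
\begin{align*}
w\,\Phi^*(\pi)+\epsilon\,\Theta_+^*(\tilde\pi)
&=w\,\Phi^*(\pi)+\epsilon(1-w)\,\Theta_+^*(\pi)+\epsilon wT\\
&\le\big(w+\epsilon(1-w)\big)T+\epsilon wT=(w+\epsilon)T .
\end{align*}
Jensen's inequality, concavity and monotonicity, in that order, now yield
\begin{align}\label{eq:three}
w\,\Phi^*(\log\pi)+\epsilon\,\Theta_+^*(\log\tilde\pi)
&\le w\log\Phi^*(\pi)+\epsilon\log\Theta_+^*(\tilde\pi)\nonumber\\
&\le(w+\epsilon)\log\frac{w\,\Phi^*(\pi)+\epsilon\,\Theta_+^*(\tilde\pi)}{w+\epsilon}
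\le(w+\epsilon)\log T .
\end{align}
When \eqref{eq:one}, \eqref{eq:two} and \eqref{eq:three} are combined, the terms in $\log T$ cancel and leave
\begin{align*}
\Psi^*(\log\tilde\pi)\ge\Phi^*(\log\pi)+\epsilon\log w .
\end{align*}
Finally, $\log(1-\epsilon)+\epsilon\log w=-\kappa$. In view of \eqref{eq:tilde}, this proves \eqref{eq:key}.

\subsection{Telescoping}

Fix $n$ and $\alpha$, and let $\rho=\Phi^{\otimes n}(\alpha)$ and $\sigma=\Psi^{\otimes n}(\alpha)$. The state $\alpha^{\otimes N}$ has $m=nN$ channel inputs. For $0\le j\le m$, let $\tau_j$ be the result of applying $\Psi$ to the first $j$ of them and $\Phi$ to the rest. Thus $\tau_0=\rho^{\otimes N}$ and $\tau_m=\sigma^{\otimes N}$.

Let $\pi_0$ be the test in \eqref{eq:upper}, and obtain $\pi_j$ from $\pi_{j-1}$ by applying $\cM^*$ to the $j$th output. Each $\pi_j$ is a test. The states $\tau_{j-1}$ and $\tau_j$ are the images of one and the same state under $\Phi$ and $\Psi$ on the $j$th input. Taking the expectation of \eqref{eq:key} in that state gives
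\begin{align}\label{eq:step}
\tr\tau_j\log\pi_j\ge\tr\tau_{j-1}\log\pi_{j-1}-\kappa .
\end{align}
Summing over $j$ and using \eqref{eq:lower} and \eqref{eq:upper}, we find
\begin{align*}
N\Gamma(\sigma)\le-\tr\sigma^{\otimes N}\log\pi_m
\le-\tr\rho^{\otimes N}\log\pi_0+nN\kappa
\le N\Gamma(\rho)+nN\kappa+4\log\nu .
\end{align*}
Here $n$ is fixed and $\log\nu=O(\log N)$. Dividing by $N$ and letting $N\to\infty$ proves \eqref{eq:core}.

We now take $K=d^2$ and deduce \eqref{eq:main}. If $V$ and $W$ are trivial, then $\Gamma=H(U|B^n)$, and $H(U)$ does not depend on the channel. So for every input, the quantities optimized in \eqref{eq:Q}, \eqref{eq:C} and \eqref{eq:CE} drop by at most $\kappa$ per use when $\Phi$ is replaced by $\Psi$.

For \eqref{eq:P}, consider an ensemble $\{p_x,\rho_x\}$ on $A^n$. Choose purifications $|\phi_x\rangle_{VA^n}$ of the $\rho_x$, and let $\alpha$ be the pure state
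\begin{align*}
\sum_x\sqrt{p_x}\,|x\rangle_U|x\rangle_W|\phi_x\rangle_{VA^n}.
\end{align*}
After the Stinespring isometry of either channel, the state of $UVWB^nE^n$ is pure and is symmetric under exchange of $U$ and $W$. In the marginals on $UB^n$ and $UE^n$, the system $U$ is the classical label $X$. Hence
\begin{align*}
H(X|E^n)=H(VWB^n)-H(UVWB^n)=-H(W|UVB^n),
\end{align*}
and therefore
\begin{align}
I(X;B^n)-I(X;E^n)=H(X|E^n)-H(X|B^n)=-\Gamma .
\end{align}
So the private information also drops by at most $n\kappa$. Its two terms share a single test, and this is why the loss is paid only once. Taking suprema and limits, and then exchanging $\Phi$ and $\Psi$, gives \eqref{eq:main}.

For \eqref{eq:chi}, fix an ensemble $\{p_x,\rho_x\}$ on $A$ and let $\cP(\cdot)=\sum_x\langle x|\cdot|x\rangle\,\rho_x$. Every channel $\Lambda$ from $A$ to $B$ satisfies
\begin{align*}
\Lambda(\rho_x)\le d_A\,\Lambda(I/d_A),\qquad \Lambda(\rho_x)\le d_B\,(I/d_B)
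\end{align*}
for all $x$, so $\Lambda\circ\cP$ is $d$-bounded. Composing \eqref{eq:split} with $\cP$ shows that $(\Phi\circ\cP,\Psi\circ\cP)$ is $d$-admissible. Now apply \eqref{eq:core} with $K=d$, $n=1$ and $\alpha=\sum_xp_x|x\rangle\langle x|_U\otimes|x\rangle\langle x|$. Optimizing over ensembles and exchanging the channels gives \eqref{eq:chi}.

\subsection{Saturating}

For $\chi$, compare the noiseless classical channel on $d$ symbols with the $d$-ary symmetric channel of error probability $\epsilon$. Their diamond distance is $\epsilon$, and their capacities differ by $\epsilon\log(d-1)+h(\epsilon)$.

From now on $K=d^2$. Let $W_i$, $i\in\mathbb{Z}_d^2$, be the Weyl unitaries. Put $q_0=1-\epsilon$ and $q_i=\epsilon/(d^2-1)$ for $i\ne0$, so that the Shannon entropy of $q$ is $\kappa$. The depolarizing channel
\begin{align*}
\cD(\rho)=\sum_iq_iW_i\rho W_i^\dagger=(1-\lambda)\rho+\lambda I/d
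\end{align*}
is at diamond distance $\epsilon$ from the identity. It has $C_E(\cD)=2\log d-\kappa$ \cite{Wilde}, which saturates \eqref{eq:main} for $C_E$, as observed in \cite{BCKLZ}.

Let $I_c$ denote the $n=1$ term of \eqref{eq:Q}. Bhalerao et al.\ \cite[Theorems 1 and 2]{BLL} prove two facts:
\begin{itemize}
\item For $d=2$ and $\epsilon\le0.0444$, one has $Q(\cD)=1-h(\epsilon)-\epsilon\log3$.
\item Every channel with input dimension $d$ and $I_c\ge\log d-\frac1{12d^2}$ has $Q=I_c$.
\end{itemize}
The first is the claimed equality for qubits. For general $d$, suppose $\kappa\le\frac1{12d^2}$. It suffices to check that $I_c(\cD)=\log d-\kappa$, and we do so by adapting the qubit computation of \cite{BLL}.

On input $\rho$, the environment state $\rho_E$ has entries $\sqrt{q_iq_j}\,\tr(W_i\rho W_j^\dagger)$. Its diagonal part is $\gamma=\operatorname{diag}(q)$, so the coherent information is
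\begin{align}\label{eq:Ic}
H(B)-H(E)=\log d-\kappa-D(\cD(\rho)\|I/d)+D(\rho_E\|\gamma).
\end{align}
Let $\delta=\|\rho-I/d\|_2^2$. The relative entropy is at most the sandwiched R\'enyi divergence of order two \cite{MDSFT}. Together with $\sum_{i\ne0}|\tr\rho W_i|^2=d\delta$, this gives
\begin{align*}
D(\rho_E\|\gamma)\le\log\sum_{i,j}\sqrt{q_iq_j}\,|\tr\rho W_{i-j}|^2=\log(1+ad\delta)\le\frac{ad\delta}{\ln2},
\end{align*}
where
\begin{align*}
a=2\sqrt{\frac{\epsilon(1-\epsilon)}{d^2-1}}+\frac{(d^2-2)\epsilon}{d^2-1}.
\end{align*}
Pinsker's inequality gives $D(\cD(\rho)\|I/d)\ge(1-\lambda)^2\delta/(2\ln2)$. The assumption on $\kappa$ forces $\epsilon<\frac12$, so $2\epsilon\le h(\epsilon)\le\frac1{12d^2}$. It follows that $\lambda\le\frac1{72}$ and
\begin{align*}
ad\le\frac2{\sqrt{72}}+\frac1{48}<0.26<\frac{(1-\lambda)^2}2 .
\end{align*}
Thus \eqref{eq:Ic} is maximized at $\rho=I/d$, and $Q(\id)-Q(\cD)=\kappa$.

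For $P$, Leditzky, Leung and Smith \cite{LLS} show that in fixed dimension, a channel within diamond distance $\epsilon$ of the identity has $P\le I_c+O(\epsilon^{3/2}\log\frac1\epsilon)$. Hence $P(\id)-P(\cD)\ge\kappa-O(\epsilon^{3/2}\log\frac1\epsilon)$.

Lastly, the erasure channel with input dimension $d$ and erasure probability $\epsilon\le\frac12$ has $P=Q=(1-2\epsilon)\log d$ \cite{Wilde,Smi08}. It is at diamond distance $\epsilon$ from the erasure channel with probability zero. The capacities of these two channels differ by $2\epsilon\log d\ge\kappa-1$. This establishes all parts of the main result.

\section{Concluding remarks}

The bounds hold at every block length, since \eqref{eq:core} does. They also hold for $|F(\Phi\otimes\Lambda)-F(\Psi\otimes\Lambda)|$, with the same $d$, for any channel $\Lambda$ and $F\in\{Q,P,C,C_E\}$. One includes the outputs of $\Lambda$ in $Y$ and never averages over them.

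The argument has a version for states. Suppose $\rho_{UBR}$ and $\sigma_{UBR}$ have the same marginal on $UR$ and trace distance at most $\epsilon\le1-d_B^{-2}$. Then
\begin{align}\label{eq:cmi}
|I(U;B|R)_\rho-I(U;B|R)_\sigma|\le\epsilon\log(d_B^2-1)+h(\epsilon),
\end{align}
where $I(U;B|R)=H(U|R)-H(U|BR)$. To prove this, take $Y=BR$, $K=d_B^2$ and $\xi=I/d_B$. Then $\pi\le T$, so $\log\tilde\pi\ge\log\pi$, and $\log\tilde\pi-\log T$ has spectrum in $[\log w,0]$. Put $\tau_j=\sigma^{\otimes j}\otimes\rho^{\otimes(N-j)}$. The states $\tau_{j-1}$ and $\tau_j$ are within trace distance $\epsilon$ and agree once the $j$th copy of $B$ is traced out, so they give $\log T$ the same expectation. This yields \eqref{eq:step}, and the rest of the proof is unchanged. A maximally entangled state and its image under $\cD$ saturate \eqref{eq:cmi}. It is the exact form of the corresponding estimate in \cite[Corollary 1]{S17}.

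Two questions remain. The first is the exact modulus of $Q$ at large $\epsilon$. The second concerns $C$, whose modulus lies between the right sides of \eqref{eq:chi} and \eqref{eq:main}. By \eqref{eq:chi}, any pair of channels that exceeds the smaller value must contain one with $C>\chi$. Deciding between the two values is therefore a question about the superadditivity of Holevo information \cite{Has09}.

\end{document}
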